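\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Elliptic stochastic quantization and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dimensional reduction of Parisi and Sourlas predicts that a solution of the SPDE $-\Delta\phi+\partial W(\phi)=\xi$, driven by white noise on $\R^2$, has one-point law proportional to $e^{-4\pi W}$. We prove this, without cut-off, for every convex $W:\R^n\to\R$ for which that law can be normalized. No mass, smoothness, strict convexity or growth bound is required, and the proof does not use supersymmetry. We then show that convexity is sharp: the property holds for $W$ and all its convex quadratic perturbations, at all temperatures, if and only if $W$ is convex. For example, it fails for a tilted quartic double well at low temperature. Finally, for $n\ge2$ we construct bounded smooth interactions for which no weak solution satisfies dimensional reduction even at a single point, with or without a spatial cut-off. This disproves a theorem of Albeverio, De Vecchi and Gubinelli on quasi convex potentials, and answers their question on the removal of the cut-off in the negative.
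\end{abstract}

\noindent\textbf{A.M.S. subject classification:} 60H15, 60H07, 82B44

\noindent\textbf{Keywords:} stochastic quantization, elliptic stochastic partial differential equations, dimensional reduction, Malliavin calculus, metastability

\tableofcontents

\section{Introduction}

To \emph{quantize stochastically} a Gibbs measure is to exhibit it as a marginal of the solution of an equation driven by white noise. In the scheme of Parisi and Wu~\cite{PW} the equation is parabolic and has one extra variable. In the scheme of Parisi and Sourlas~\cite{PS1,PS2} it is elliptic and has two. For a potential $W:\R^n\to\R$ it reads
\begin{equation}\label{eq:spde}
-\Delta\phi(x)+\partial W(\phi(x))=\xi(x),\qquad x\in\R^2,
\end{equation}
where $\xi$ is an $\R^n$-valued white noise and $\partial W$ is the gradient of $W$. The prediction, called \emph{dimensional reduction}, is that $\phi(x)$ has the law
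\[
\kappa_W(\mathrm{d}y):=\frac{e^{-4\pi W(y)}\dd y}{\int_{\R^n}e^{-4\pi W}} .
\]

The original argument passes through a supersymmetric field theory, whose reduction was proved by Klein, Landau and Perez~\cite{KLP}; see~\cite{LPT} for recent arguments at the level of that theory. The connection with the SPDE was made by Albeverio, De Vecchi and Gubinelli~\cite{ADG}. They take $W(y)=\frac{m^2}{2}|y|^2+V(y)$ with $m>0$, and $V\ge0$ smooth with at most exponential growth together with its first two derivatives. For strictly convex $W$ they prove that $\phi(x)\sim\kappa_W$ \cite[Theorem~4]{ADG}.\footnote{Numbers refer to the arXiv version of~\cite{ADG}. Hypothesis~C there is printed with $m^2|y|^2$ in place of $\frac{m^2}{2}|y|^2$. We read it as convexity of $W$, which is what the uniqueness argument needs.} They point out that a proof without supersymmetry seemed to be known only for quadratic $W$. Their result was later extended to some models with infinitely many components, among them the exponential and sinh-Gordon fields~\cite{ADG2,BD}. In those works the law is again identified through supersymmetry, and cut-offs are removed only for convex interactions.

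The main theorem of~\cite{ADG} concerns \emph{quasi convex} interactions. These are the $V$ as above for which $-e\cdot\partial V(y+re)$ is bounded above, uniformly in $r\ge0$ and $|e|=1$, by a function of $y$ of exponential growth. Given a cut-off $f(x)=\tilde f(|x|^2)$, write $f'(x):=\tilde f'(|x|^2)$ and consider
\begin{equation}\label{eq:cut}
(m^2-\Delta)\phi+f\,\partial V(\phi)=\xi,\qquad \Upsilon_f(\phi):=\exp\Big(4\int_{\R^2}f'(x)V(\phi(x))\dd x\Big).
\end{equation}
Then \cite[Theorem~1]{ADG} asserts that, for suitable exponentially decaying $f$, at least one weak solution of~\eqref{eq:cut} satisfies
\begin{equation}\label{eq:dr}
\E[H(\phi(0))\Upsilon_f(\phi)]=\E[\Upsilon_f(\phi)]\int H\dd\kappa_W
\end{equation}
for all bounded measurable $H$. Whether one can take $f\equiv1$ was left open.

Parisi and Sourlas~\cite{PS2} had already warned that multiple solutions may spoil the reduction, and there is a large physics literature on this, see e.g.~\cite{TT}. For the three dimensional random field Ising model the prediction is rigorously known to be wrong~\cite{Im,BK}. Those results are about ground states and Gibbs states. They do not exclude that some other choice among the solutions has the predicted law.

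In this paper we prove dimensional reduction for all finite convex potentials, by an elementary argument. We also show that outside the convex class it can fail for \emph{every} choice of solution.

By a \emph{weak solution} we mean a continuous random field $\phi$ and a white noise $\xi$, on a common probability space, which almost surely satisfy the equation in the sense of distributions. It is \emph{strong} if $\phi$ is a measurable function of $\xi$. If $W$ is convex but not differentiable, \eqref{eq:spde} means that $\xi+\Delta\phi$ is a locally bounded function which lies almost everywhere in the subdifferential of $W$ at $\phi(x)$. As in~\cite{ADG}, solutions of~\eqref{eq:cut} are required to grow at most polynomially. We use the following assumptions.

\begin{description}
\item[Hypothesis LC. (log-concavity)] $W:\R^n\to\R$ is convex and $e^{-4\pi W}$ is integrable.
\item[Hypothesis G. (growth)] $W$ is $C^2$, and $W(y)\ge c|y|^2-C$ and $|\partial W(y)|\le Ce^{C|y|}$ for some $c,C>0$. Moreover $e\cdot\partial W(y+re)\to+\infty$ as $r\to+\infty$, for every $y$ and every unit vector $e$.
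\item[Hypothesis F. (cut-off)] $\tilde f:[0,\infty)\to[0,1]$ is $C^1$ and non-increasing, and $\tilde f(0)=1$.
\end{description}

Hypothesis G holds for $\frac{m^2}{2}|y|^2+V$ whenever $V$ is quasi convex. Hypothesis F covers $f\equiv1$ and the cut-offs of~\cite{ADG}, normalized by $f(0)=1$.

\begin{theorem}\label{th:convex}
Under Hypothesis LC, equation~\eqref{eq:spde} has a stationary strong solution $\phi$, and $\phi(x)$ has law $\kappa_W$ for every $x\in\R^2$. Every weak solution with $\sup_x\E|\phi(x)|^2<\infty$ coincides with this one.
\end{theorem}

This removes from \cite[Theorem~4]{ADG} the mass term, the smoothness, the strict convexity and the growth bounds. The proof rests on the identity
\begin{equation}\label{eq:wardintro}
\E\big[\,2\nabla\phi(x)+x\,\xi(x)\ \big|\ \phi(0)\big]=0 .
\end{equation}
Relations of this kind are known in physics as Ward identities of the supersymmetry, see e.g.~\cite{FMPPS}. We obtain~\eqref{eq:wardintro} directly from translation invariance and the commutator of $\Delta$ with $x$.

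Let us say that $W$ has the \emph{reduction property} if some weak solution of~\eqref{eq:spde} satisfies $\phi(x)\sim\kappa_W$ for every $x\in\R^2$. Neither stationarity nor a growth condition is imposed on this solution.

\begin{theorem}\label{th:iff}
Under Hypothesis G the following are equivalent:
\begin{enumerate}
\item[(i)] $W$ is convex;
\item[(ii)] $\beta(W+Q)$ has the reduction property for every $\beta>0$ and every convex polynomial $Q$ of degree at most two.
\end{enumerate}
If $W$ is not convex, there is a $Q$ for which the property fails for all large $\beta$. When $n=1$ one can take $Q$ linear. One can take $Q=0$ if in addition $W$ has a unique global minimum point and fails to be monotone on one side of it.
\end{theorem}

For instance, $\beta\big((y^2-1)^2+py\big)$ does not have the reduction property if $0<|p|<8/(3\sqrt3)$ and $\beta$ is large.

One could still hope for the weaker statement~\eqref{eq:dr}, which involves only the origin and allows a cut-off. This fails too.

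\begin{theorem}\label{th:counter}
Let $n\ge2$ and $m>0$, and let $f$ satisfy Hypothesis F. There are a smooth $V\ge0$, bounded together with all its derivatives, and a bounded measurable $H\ge0$, such that every weak solution of~\eqref{eq:cut} satisfies
\[
\E[H(\phi(0))\Upsilon_f(\phi)]>\E[\Upsilon_f(\phi)]\int H\dd\kappa_W,\qquad W=\tfrac{m^2}{2}|y|^2+V.
\]
In particular, for $f\equiv1$ no weak solution has $\phi(0)\sim\kappa_W$.
\end{theorem}

Such a $V$ is quasi convex, so \cite[Theorem~1]{ADG} is false for $n\ge2$. Remark~\ref{rem:gap} locates the gap in its proof. The results of~\cite{ADG} for convex potentials are not affected.

\begin{remark}
Two questions are not settled here. Theorem~\ref{th:iff} concerns a family of potentials, and does not exclude that an individual non-convex $W$ has the reduction property. Theorem~\ref{th:counter} does not decide~\eqref{eq:dr} for $n=1$.
\end{remark}

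\noindent\textbf{Plan.} In Section~\ref{sec:spde} we solve~\eqref{eq:spde} for smooth uniformly convex potentials, and in Section~\ref{sec:dr} we compute the law of the solution. Theorems~\ref{th:convex}, \ref{th:iff} and~\ref{th:counter} are proved in Sections~\ref{sec:convex}, \ref{sec:iff} and~\ref{sec:counter} respectively. Appendix~\ref{app} contains the Malliavin calculus that we need. No result of~\cite{ADG} is used in the proofs.

\section{The elliptic SPDE}\label{sec:spde}

We write $\nabla$ for derivatives in $x\in\R^2$, $\partial$ for derivatives in $y\in\R^n$, and $D$ for the Malliavin derivative. The scalar product and norm of $\mathcal H:=L^2(\R^2;\R^n)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. The disc of centre $x$ and radius $r$ is $B(x,r)$.

Let $\G_\lambda$ be the kernel of $(\lambda-\Delta)^{-1}$, and $\G:=\G_1$. It is positive, radial, smooth away from $0$ and exponentially decaying. It has integral $1/\lambda$ and an integrable gradient, and it equals $\frac1{2\pi}\log\frac1{|x|}+O(1)$ near $0$. The Gaussian field $\G_\lambda*\xi$ has a version which is locally H\"older continuous of every order less than one and grows at most polynomially.

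In this section and the next we work under an auxiliary assumption.

\begin{description}
\item[Hypothesis S.] $W$ is smooth and $\mu I\le\partial^2W\le\Lambda I$ for some $0<\mu\le\Lambda<\infty$.
\end{description}

For a continuous field $\phi$, the operator $L:=-\Delta+\partial^2W(\phi)$ is then self-adjoint on $\mathcal H$ with domain $H^2$, and $L\ge\mu$. The norm of $L^{-1}:\mathcal H\to H^2$ is bounded in terms of $\mu$ and $\Lambda$ only.

\begin{lemma}\label{lem:smooth}
Under Hypothesis S, equation~\eqref{eq:spde} has a strong solution such that the map $\xi\mapsto\phi$ commutes with translations. The components of $\phi(x)$ belong to $\mathbb D^{1,2}$, and for $h\in\mathcal H$
\begin{equation}\label{eq:D}
D_h\phi(x)=(L^{-1}h)(x),\qquad |L^{-1}h|\le\G_\mu*|h| .
\end{equation}
\end{lemma}

\begin{proof}
The map $N(y):=\Lambda y-\partial W(y)$ has Lipschitz constant at most $\Lambda-\mu$. Consider the equation
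\begin{equation}\label{eq:fix}
\phi=\G_\Lambda*\xi+\G_\Lambda*N(\phi).
\end{equation}
Its right hand side is a contraction, with constant $1-\mu/\Lambda$, for the norm $\sup_x\|\phi(x)\|_{L^2(\PP)}$. For small $\epsilon$ it is also a pathwise contraction for the norm $\sup_xe^{-\epsilon|x|}|\phi(x)|$. So the Picard iterates $\phi_k$, started from $0$, converge in both senses to a translation covariant strong solution.

By the chain rule, $d_k:=\sup_x\|D\phi_k(x)\|_{L^2(\PP;\mathcal H\otimes\R^n)}$ satisfies $d_{k+1}\le C+(1-\mu/\Lambda)d_k$. Hence $\phi(x)\in\mathbb D^{1,2}$ by (A2) of Appendix~\ref{app}. Differentiating~\eqref{eq:fix} gives
\[
D_h\phi=\G_\Lambda*\big(h+\partial N(\phi)D_h\phi\big).
\]
This linear equation is a contraction for the first norm, and $L^{-1}h$ solves it. That proves the first formula. Iterating the equation bounds $|L^{-1}h|$ by $\sum_{k\ge0}(\Lambda-\mu)^k\G_\Lambda^{*(k+1)}*|h|=\G_\mu*|h|$.
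\end{proof}

\section{Dimensional reduction}\label{sec:dr}

Let $\phi$ be the solution of Lemma~\ref{lem:smooth}. Fix $F\in C_c^\infty(\R^n)$ and put $A:=F(\phi(0))$. By~\eqref{eq:D} and (A1),
\begin{equation}\label{eq:ibp}
\langle DA,h\rangle=\partial F(\phi(0))\cdot(L^{-1}h)(0),\qquad \E[A\langle\xi,h\rangle]=\E\langle DA,h\rangle .
\end{equation}
Both sides of the first identity are continuous in $h\in\mathcal H$. It therefore holds almost surely for all $h$ at once, and we may use it with random $h$. The next statement is the precise form of~\eqref{eq:wardintro}.

\begin{proposition}\label{prop:ward}
For $g\in C_c^\infty(\R^2;\R^n)$ and $j=1,2$,
\[
\E[A\langle\phi,\nabla_jg\rangle]=\tfrac12\,\E[A\langle\xi,x_jg\rangle].
\]
\end{proposition}

\begin{proof}
The variable $B:=\langle\phi,g\rangle$ has derivative $DB=v:=L^{-1}g$, whose $H^2$ norm is bounded by a deterministic constant. By translation covariance, the variable $B_t$ of Lemma~\ref{lem:transl} is $\langle\phi,g(\cdot+te_j)\rangle$. That lemma and~\eqref{eq:ibp} give
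\[
\E[A\langle\phi,\nabla_jg\rangle]=\E\langle DA,\nabla_jv\rangle=\E\big[\partial F(\phi(0))\cdot(L^{-1}\nabla_jv)(0)\big].
\]
By~\eqref{eq:D}, $v$ decays exponentially, so $x_jv\in\mathcal H$. Moreover $L(x_jv)=x_jg-2\nabla_jv\in\mathcal H$. Therefore
\[
x_jv=L^{-1}(x_jg)-2L^{-1}\nabla_jv .
\]
The left hand side vanishes at $x=0$, so $(L^{-1}\nabla_jv)(0)=\frac12(L^{-1}(x_jg))(0)$. We conclude by~\eqref{eq:ibp} with $h=x_jg$.
\end{proof}

\begin{proposition}\label{prop:law}
Under Hypothesis S, $\phi(0)$ has law $\kappa_W$.
\end{proposition}

\begin{proof}
The equation gives $\langle\partial W(\phi),g\rangle=\langle\xi,g\rangle+\langle\phi,\Delta g\rangle$. Applying Proposition~\ref{prop:ward} to $\nabla_jg$ and summing over $j$, we get
\begin{equation}\label{eq:sd}
\E[A\langle\partial W(\phi),g\rangle]=\E\big[A\langle\xi,g+\tfrac12x\cdot\nabla g\rangle\big].
\end{equation}
Take $g=\rho_\epsilon e$, where $e\in\R^n$ is a unit vector, $\rho\in C_c^\infty(\R^2)$ is radial with integral one, and $\rho_\epsilon:=\epsilon^{-2}\rho(\cdot/\epsilon)$. Put
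\[
\psi_\epsilon(x):=\frac12\int_{|x|}^\infty r\rho_\epsilon(r)\dd r=\psi_1(x/\epsilon).
\]
Then $\psi_\epsilon\in C_c^\infty$, $\psi_\epsilon(0)=\frac1{4\pi}$ and $\nabla\psi_\epsilon=-\frac12x\rho_\epsilon$. Thus
\[
g+\tfrac12x\cdot\nabla g=-\Delta(\psi_\epsilon e)=L(\psi_\epsilon e)-\psi_\epsilon\,\partial^2W(\phi)e .
\]
By~\eqref{eq:D}, the value at $0$ of $L^{-1}$ applied to this function differs from $e/4\pi$ by at most $\Lambda\|\G_\mu\|\,\|\psi_\epsilon\|=O(\epsilon)$. Using~\eqref{eq:ibp} in~\eqref{eq:sd} and letting $\epsilon\to0$, we obtain
\[
\E\big[F(\phi(0))\,\partial W(\phi(0))\big]=\frac1{4\pi}\E\big[\partial F(\phi(0))\big].
\]
This is Stein's characterization of $\kappa_W$. Indeed, let $\nu$ be the law of $\phi(0)$. Replacing $F$ by $Fe^{4\pi W}$ shows that the measure $e^{4\pi W}\nu$ has zero distributional gradient, so it is a multiple of Lebesgue measure.
\end{proof}

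\section{Elliptic stochastic quantization of convex potentials}\label{sec:convex}

In this section $W$ satisfies Hypothesis LC. Recall that this implies $W(y)\ge c|y|-C$ for some $c,C>0$.

\begin{lemma}\label{lem:exist}
There is a weak solution such that $(\phi,\xi)$ is jointly stationary and $\phi(0)\sim\kappa_W$.
\end{lemma}

\begin{proof}
Define $W_k$ by mollifying $y\mapsto\inf_z\{W(z)+k|y-z|^2\}$ at scale $1/k$ and adding $|y|^2/k$. Then $W_k$ satisfies Hypothesis S, and $W_k\to W$ locally uniformly. By convexity, the $\partial W_k$ are uniformly bounded on compact sets, and $W_k\ge c'|y|-C'$ for all large $k$. In particular $\kappa_{W_k}\to\kappa_W$, with convergence of all moments.

Let $\phi_k$ be the solution of Lemma~\ref{lem:smooth} for $W_k$, and put $X:=\G*\xi$ and $u_k:=\phi_k-X$. Then $\Delta u_k=\partial W_k(u_k+X)-X$. Since $\partial W_k$ is monotone,
\[
\Delta\sqrt{1+|u_k|^2}\ \ge\ \frac{u_k\cdot\Delta u_k}{\sqrt{1+|u_k|^2}}\ \ge\ -|\partial W_k(X)-X| .
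\]
The sub-mean value inequality gives, for every $R$,
\[
\sup_{B(0,R)}|u_k|\le C\int_{B(0,R+1)}(1+|u_k|)\dd x+C\sup_{B(0,R+1)}|\partial W_k(X)-X| .
\]
By Proposition~\ref{prop:law} the right hand side is tight in $k$. Hence so are the local suprema of $|\Delta u_k|$, and then those of $|\nabla u_k|$. So the laws of $(\phi_k,X)$ are tight for locally uniform convergence. By Skorokhod's theorem we may assume that, along a subsequence, copies $(\phi_k,X_k)$ converge almost surely to some $(\phi,X)$.

The limit is stationary, $\xi:=(1-\Delta)X$ is a white noise, and $\phi(0)\sim\kappa_W$. The functions $\zeta_k:=\partial W_k(\phi_k)$ are locally bounded uniformly in $k$. They converge to $\zeta:=\xi+\Delta\phi$ as distributions, hence locally weakly-$*$ in $L^\infty$. Passing to the limit in
\[
W_k(y)\ge W_k(\phi_k)+\zeta_k\cdot(y-\phi_k)
\]
for $y$ in a countable dense set shows that $\zeta(x)$ is a subgradient of $W$ at $\phi(x)$ for almost every $x$.
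\end{proof}

Without strict convexity, two solutions could a priori differ by a constant. The next lemma excludes this. Fix $\rho\in C_c^\infty(\R^2)$ with $\rho\ge0$ and integral one, and write $[\phi]_R:=\int\phi\,\rho_R$ with $\rho_R:=R^{-2}\rho(\cdot/R)$.

\begin{lemma}\label{lem:mean}
If $\phi$ is a weak solution with $\sup_x\E|\phi(x)|^2<\infty$, then $[\phi]_R\to\int y\dd\kappa_W$ in $L^1(\PP)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
For small $p\in\R^n$ the potential $W(y)-p\cdot y$ satisfies Hypothesis LC. The mean $\bar y_p$ of its Gibbs measure is continuous in $p$. Let $\phi^p$ be the solution of Lemma~\ref{lem:exist} for this potential, realized with the same noise as $\phi$ and conditionally independent of $\phi$ given $\xi$.

The difference $v:=\phi^p-\phi$ has a locally bounded Laplacian. Monotonicity of the subdifferential gives $\frac12\Delta|v|^2\ge-p\cdot v$. Testing against $\rho_R$, we see that the negative part of $p\cdot[v]_R$ has expectation $O(R^{-2})$. Conditioning on $(\phi,\xi)$ and using Jensen's inequality,
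\[
\E\big(p\cdot(\E[\,[\phi^p]_R\,|\,\xi]-[\phi]_R)\big)_-\to0 .
\]
The field $\E[\phi^p(x)|\xi]$ is a stationary square integrable functional of white noise, which is mixing. So its averages converge in $L^2(\PP)$ to $\bar y_p$, and we get $\E\big(p\cdot(\bar y_p-[\phi]_R)\big)_-\to0$. Taking $p=\pm te_i$ yields
\[
\limsup_{R\to\infty}\E\big|e_i\cdot([\phi]_R-\bar y_0)\big|\le|\bar y_{te_i}-\bar y_0|+|\bar y_{-te_i}-\bar y_0| .
\]
Now let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:convex}]
Let $\phi,\phi'$ be two solutions with the same noise and with bounded second moments, and put $v:=\phi-\phi'$. By monotonicity $\Delta|v|^2\ge2|\nabla v|^2$.

Fix a smooth $\Omega:\R\to[0,1]$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. The function $g_R(x):=\Omega(2-\log|x|/\log R)$ has compact support, equals one on $B(0,R)$, and satisfies $\int|\Delta g_R|=O(1/\log R)$. Hence
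\[
2\,\E\int_{B(0,R)}|\nabla v|^2\le\sup_x\E|v(x)|^2\int|\Delta g_R|\longrightarrow0 .
\]
So $v$ is constant in space, and Lemma~\ref{lem:mean} shows that $v=0$.

Apply this to two copies of the solution of Lemma~\ref{lem:exist} which are conditionally independent given $\xi$. They coincide, so the conditional law of $\phi$ given $\xi$ is a Dirac mass and the solution is strong. The uniqueness statement follows.
\end{proof}

\section{Necessity of convexity}\label{sec:iff}

If $\phi$ solves~\eqref{eq:spde} with potential $\beta W$ and $\sigma:=\beta^{-1/2}$, then $\phi(\sigma\,\cdot)$ solves the equation with potential $W$ and a white noise multiplied by $\sigma$. We work in this normalization. Write
\[
y=(y_1,y^\perp),\qquad w(t):=W(t,0),\qquad W_\mu(y):=W(y)+\mu|y^\perp|^2 ,
\]
and let $\kappa^\sigma$ be the probability measure proportional to $e^{-4\pi W_\mu/\sigma^2}\dd y$. When $n=1$, all conditions involving $y^\perp$ are void.

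\begin{proposition}\label{prop:meta}
Let $W$ satisfy Hypothesis G. Suppose that $w$ has a unique global minimum point $t_0$, with $w(t_0)=0$, and that $w(t_1)>w(t_2)$ for some $t_0<t_1<t_2$. Then there is $\mu\ge0$ such that, for all small $\sigma$, no weak solution of
\begin{equation}\label{eq:small}
-\Delta\phi+\partial W_\mu(\phi)=\sigma\xi
\end{equation}
satisfies $\phi(x)\sim\kappa^\sigma$ for all $x\in\R^2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:iff}]
Theorem~\ref{th:convex} shows that (i) implies (ii). Suppose that $W$ is not convex. After a rigid motion of $\R^n$ we may assume that $w$ is not convex. Then there are points $s<t_1<s'$ and an open interval of slopes $p$ for which $w(t)-pt$ is larger at $t_1$ than at both $s$ and $s'$.

The convex hulls of the sets of minimum points of $w(t)-pt$, for different $p$, have disjoint interiors. So we can choose $p$ in this interval such that there is only one minimum point $t_0$. Then $t_1$ lies strictly between $t_0$ and one of $s,s'$, which we call $t_2$. Up to a reflection and an additive constant, Proposition~\ref{prop:meta} applies to $W-py_1$, and we take $Q=-py_1+\mu|y^\perp|^2$. The last assertion of the theorem is the case $n=1$ of the proposition.
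\end{proof}

The idea behind Proposition~\ref{prop:meta} is as follows. The measure $\kappa^\sigma$ gives much more weight to the far side of the barrier $t_1$ than to the barrier itself. However, somewhere in the plane the noise creates a droplet of the stable phase, and this droplet invades a neighbourhood of the origin. So $\phi_1(0)$ can lie beyond the barrier only if $\phi_1$ crosses the barrier nearby. The picture is that of nucleation and growth, as in~\cite{DS}. We implement it with barriers of the type used in~\cite{AW} and the sliding method of~\cite{BN}.

\subsection{Two lemmas}

We keep the assumptions of Proposition~\ref{prop:meta}. Multiplying $\frac1{2\pi}\log\frac1{|x|}$ by a smooth cut-off, we obtain a compactly supported $K$ with $-\Delta K=\delta_0-\rho$ and $\rho\in C_c^\infty$. The stationary Gaussian fields $K*\xi$ and $\rho*\xi$ are locally $\frac12$-H\"older continuous. By Fernique's theorem their local H\"older norms have Gaussian tails.

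\begin{lemma}\label{lem:hit}
Fix $\mu\ge0$, $r>0$, $E'>0$ and a closed set $S\subset\R^n$. Suppose that the $r$-neighbourhood $S^r$ of $S$ satisfies $4\pi\inf_{S^r}W_\mu>E'$. There is a constant $C$ with the following property. If $\sigma\le1$ and $\phi$ solves~\eqref{eq:small} with $\phi(x)\sim\kappa^\sigma$ for all $x$, then
\[
\PP\big(\phi(B(x,1))\cap S\ne\emptyset\big)\le Ce^{-E'/\sigma^2},\qquad x\in\R^2 .
\]
\end{lemma}

\begin{proof}
Since $W_\mu(t_0,0)=0$, the normalizing constant of $\kappa^\sigma$ is at least $e^{-o(1)/\sigma^2}$. By Hypothesis G, every Borel set $S'$ with $4\pi\inf_{S'}W_\mu>E'$ therefore satisfies
\begin{equation}\label{eq:laplace}
\int_{S'}\big(1+|y|^2+|\partial W_\mu(y)|^2\big)\dd\kappa^\sigma\le Ce^{-E'/\sigma^2}.
\end{equation}
Use this with $S'$ the complement of a large ball, together with Markov's inequality and the Gaussian tails above. We find that, outside an event of probability $Ce^{-E'/\sigma^2}$, the following are bounded by a constant independent of $\sigma$:
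\begin{itemize}
\item the $L^2(B(x,3))$ norms of $\phi$ and $\partial W_\mu(\phi)$;
\item the $C^{1/2}(B(x,3))$ norms of $\sigma K*\xi$ and $\sigma\rho*\xi$.
\end{itemize}
Now $\Delta(\phi-\sigma K*\xi)=\partial W_\mu(\phi)-\sigma\rho*\xi$. The interior $H^2$ estimate and the embedding $H^2\subset C^{1/2}$ then bound $\phi$ in $C^{1/2}(B(x,2))$.

If such a $\phi$ meets $S$ in $B(x,1)$, it stays in $S^r$ on a disc of fixed radius inside $B(x,2)$. By Markov's inequality this has probability at most $C\kappa^\sigma(S^r)$, and we apply~\eqref{eq:laplace} again.
\end{proof}

\begin{lemma}\label{lem:barrier}
There are constants $\eta\in(0,1)$ and $A,R_0>0$, and a smooth $\Psi:\R^2\to\R$ tending to $+\infty$ at infinity, such that $\Psi(0)+\eta<t_1$ and
\begin{align}
-\Delta\Psi+w'(\Psi+s)&\ge4\eta&&\text{for }|s|\le\eta,\label{eq:b1}\\
-\Delta\Psi+w'(\Psi+s)&\ge4\eta-A\,1_{\{|x|\le R_0\}}&&\text{for }s\ge-\eta.\label{eq:b2}
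\end{align}
\end{lemma}

\begin{proof}
Choose $T>t_1$ with $w'\ge1$ on $[T,\infty)$. By Sard's theorem $w$ has a regular value in $(0,\inf_{t\ge t_1}w)$. Let $t_*$ be the largest point where it is attained. Then $t_0<t_*<t_1$, $w'(t_*)>0$, and $w>w(t_*)$ on $(t_*,\infty)$. So for some $\gamma\in(0,\frac14)$ we have $w'(t_*)>2\gamma$ and $w(t)-w(t_*)>2\gamma(t-t_*)$ on $(t_*,T]$.

Take a smooth $\vartheta:\R\to[0,1]$ which equals $1$ on $(-\infty,T]$ and $0$ on $[T+1,\infty)$, and put
\[
P(t):=\int_{t_*}^t(w'-2\gamma)\vartheta .
\]
Then $P>0$ on $(t_*,\infty)$, $P'(t_*)>0$, $P'\le w'-2\gamma$, and $P$ is constant on $[T+1,\infty)$. Let $q$ solve $q''=P'(q)$ with $q(0)=t_*$ and $q'(0)=0$. On $[0,\infty)$ we have $q'=\sqrt{2P(q)}$, so $q$ increases to infinity with bounded derivative.

Put $r_0:=\sup q'/\gamma$ and $\Psi_0(x):=q((|x|-r_0)_+)$. This function is Lipschitz and $C^{1,1}$. Almost everywhere it satisfies $\Delta\Psi_0\le w'(\Psi_0)-\gamma$, and also $\Delta\Psi_0\le\gamma$ where $\Psi_0\ge T+1$.

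Let $\Psi$ be a mollification of $\Psi_0$, and let $R_0$ be the radius of the disc $\{\Psi_0\le T+3\}$. Take the mollification scale and $\eta<\gamma/8$ small. Then $\Psi(0)+\eta<t_1$, and the local uniform continuity of $w'$ gives~\eqref{eq:b1} on this disc. Outside the disc we have $\Delta\Psi\le\gamma$ and $w'(\Psi+s)\ge1$ for all $s\ge-\eta$, which gives both inequalities there. On the disc, \eqref{eq:b2} holds for large $A$, because $\Delta\Psi$ is bounded and $w'$ is bounded below on every right half-line.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:meta}}

All constants below are independent of $\sigma$, except for $N$. Choose $\epsilon>0$ and $E$ with
\[
4\pi w(t_2)<E<4\pi\min_{|t-t_1|\le\epsilon}w(t).
\]
We call an event \emph{negligible} if its probability is $O(e^{-E/\sigma^2})$ as $\sigma\to0$.

\medskip\noindent\emph{Step 1: decomposition of the noise.}
Take a smooth $h:\R^2\to[0,1]$ which equals one on the closed disc of radius $R_0$ and is supported in $B(0,R_0+1)$. Let $d:=2R_0+2$. For $j\in d\mathbb Z^2$ put
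\[
h_j:=h(\cdot-j),\qquad g_j:=\frac{\langle\xi_1,h_j\rangle}{\|h\|^2},\qquad \xi':=\xi_1-\sum_jg_jh_j .
\]
The $g_j$ are i.i.d.\ $N(0,\|h\|^{-2})$ and independent of $\xi'$. With $E_1:=A^2\|h\|^2$, we have for small $\sigma$
\begin{equation}\label{eq:seed}
\PP(\sigma g_j\le-A)\ge e^{-E_1/\sigma^2}.
\end{equation}
Put $N:=\lceil e^{(E_1+1)/\sigma^2}\rceil$ and $E_2:=E+2E_1+2$.

\medskip\noindent\emph{Step 2: choice of $\mu$ and a priori bounds.}
Choose $M$ such that $4\pi W(y)>E_2+1$ for $|y|\ge M-1$. Then choose $\delta\in(0,1)$ such that $|\partial_1W(y)-w'(y_1)|\le\eta$ whenever $|y|\le M$ and $|y^\perp|\le\delta$.

For a closed set $S$, $\inf_SW_\mu$ tends to $\inf_{S\cap\{y^\perp=0\}}W$ as $\mu\to\infty$. So we can fix $\mu$ with
\[
4\pi\inf_{|y^\perp|\ge\delta/2}W_\mu>E_2,\qquad 4\pi\inf_{|y_1-t_1|\le\epsilon}W_\mu>E,\qquad 4\pi\big(w(t_2)-\min W_\mu\big)<E .
\]
By the last inequality and Laplace's method, there is $E_0<E$ such that for small $\sigma$
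\begin{equation}\label{eq:lower}
\kappa^\sigma(y_1>t_1)\ge e^{-E_0/\sigma^2}.
\end{equation}

Suppose now that, for arbitrarily small $\sigma$, there is a solution with $\phi(x)\sim\kappa^\sigma$ for all $x$. Apply Lemma~\ref{lem:hit} with $E'=E_2$, $r=\delta/2$ and $S=\{|y|\ge M\}\cup\{|y^\perp|\ge\delta\}$, and sum over $O(N^2)$ unit discs. Outside a negligible event we get
\begin{equation}\label{eq:apriori}
|\phi|\le M\quad\text{and}\quad|\phi^\perp|\le\delta\qquad\text{on }[-2dN,2dN]^2 .
\end{equation}

\medskip\noindent\emph{Step 3: nucleation and growth.}
Let $Z:=K*\xi'$, $Y:=\rho*\xi'$ and $u:=\phi_1-\sigma Z$. Then
\[
-\Delta u+\partial_1W(\phi)=\sigma Y+\sigma\sum_jg_jh_j .
\]
Since $\phi$ is locally H\"older continuous, $u$ is $C^2$. Choose $R_1>R_0$ such that $\Psi(x)>M+1$ for $|x|\ge R_1$.

Call a site $j\in d\mathbb Z^2$ \emph{good} if $\sigma|Z|\le\eta$ and $\sigma|Y|\le\eta$ on $B(j,R_1+d)$, and $\sigma g_i\le\eta$ for all sites $i$ with $|i-j|\le R_1+2d$. Call it a \emph{seed} if it is good and $\sigma g_j\le-A$.

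Assume~\eqref{eq:apriori}, and let $j\in[-dN,dN]^2$ be good. On the closure of $B(j,R_1+d)$ we have $u\le M+\eta$ and
\begin{equation}\label{eq:sub}
-\Delta u+w'(u+\sigma Z)\le
\begin{cases}3\eta-A\,1_{\{|x-j|\le R_0\}}&\text{if $j$ is a seed,}\\ 3\eta&\text{in any case.}\end{cases}
\end{equation}
Define the continuous function
\[
\Gamma(z):=\max_{|x-z|\le R_1}\big(u(x)-\Psi(x-z)\big).
\]
Suppose that $|z-j|\le d$ and $\Gamma(z)\ge0$. By the choice of $R_1$ the maximum is attained at an interior point $x$, where $\Delta u(x)\le\Delta\Psi(x-z)$. With $s:=\Gamma(z)+\sigma Z(x)\ge-\eta$, this gives
\[
\big(-\Delta\Psi+w'(\Psi+s)\big)(x-z)\le\big(-\Delta u+w'(u+\sigma Z)\big)(x).
\]
If $j$ is a seed and $z=j$, this contradicts~\eqref{eq:b2} and~\eqref{eq:sub}. If $\Gamma(z)=0$, then $|s|\le\eta$ and it contradicts~\eqref{eq:b1} and~\eqref{eq:sub}.

Thus $\Gamma<0$ at every seed, and $\Gamma$ has no zero within distance $d$ of a good site. It follows that $\Gamma<0$ along every nearest neighbour path of good sites in $[-dN,dN]^2$ which contains a seed. At each site $j$ of such a path,
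\begin{equation}\label{eq:captured}
\phi_1(j)<\Psi(0)+\eta<t_1 .
\end{equation}

\medskip\noindent\emph{Step 4: percolation.}
By Gaussian tail bounds, a site is bad (not good) with probability at most $e^{-c/\sigma^2}$, for some $c>0$. Its state depends only on the noise within a fixed distance. So there is a constant $k$ such that any $l$ sites include at least $l/k$ whose states are mutually independent.

Let $R$ be a positive integer. Suppose that no nearest neighbour path of good sites joins $[-dR,dR]^2$ to the boundary of $[-dN,dN]^2$. By planar duality for site percolation (see~\cite{Ke}), the origin is then surrounded by a circuit of $l\ge R$ bad sites, in which diagonal steps are allowed. There are at most $l\,8^l$ circuits of length $l$ around the origin. So this event has probability at most
\[
\sum_{l\ge R}l\,8^le^{-cl/(k\sigma^2)},
\]
which is negligible once we fix $R>kE/c$.

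The set of good sites is measurable with respect to the $\sigma$-algebra $\mathcal F$ generated by $\xi'$ and the events $\{\sigma g_i\le\eta\}$. When a crossing path exists, select a self-avoiding one inside $[-dN,dN]^2$ in an $\mathcal F$-measurable way. It has at least $N-R$ sites. Given $\mathcal F$ the $g_i$ are independent, and by~\eqref{eq:seed} each site of the path is a seed with conditional probability at least $e^{-E_1/\sigma^2}$. So the path contains no seed with conditional probability at most $\exp(-(N-R)e^{-E_1/\sigma^2})$, which is negligible.

\medskip\noindent\emph{Step 5: conclusion.}
By~\eqref{eq:captured}, outside a negligible event we have $\phi_1<t_1$ at some point of $[-dR,dR]^2$. By Lemma~\ref{lem:hit} with $S=\{y_1=t_1\}$, $r=\epsilon$ and $E'=E$, the event that $\phi_1$ takes the value $t_1$ on this fixed square is also negligible. Since $\phi_1$ is continuous, $\{\phi_1(0)>t_1\}$ is negligible. This contradicts~\eqref{eq:lower}. \qed

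\section{Failure of dimensional reduction at one point}\label{sec:counter}

We now prove Theorem~\ref{th:counter}. The substitution $\phi(x)=m^{-1}\tilde\phi(mx)$, $V(y)=\tilde V(my)$, together with the corresponding dilation of $f$, reduces it to $m=1$. We may also take $n=2$, since for larger $n$ we let $V$ and $H$ depend on two coordinates only.

For a radial function $b(x)=\tilde b(|x|^2)$ we write $b'(x):=\tilde b'(|x|^2)$, so that $\nabla b=2xb'$. If $\tilde b$ is non-increasing, then $\int|b'|\dd x=\pi(\tilde b(0)-\tilde b(\infty))$. In particular $f'$ is integrable. We will repeatedly use that the functions $\G*q$, for $q$ in a bounded subset of $L^\infty$, are uniformly bounded and uniformly Lipschitz. They are thus relatively compact for locally uniform convergence.

For a bounded continuous $U$ and a continuous field $\phi$, put
\[
J_U(\phi):=2\pi|\phi(0)|^2+4\pi U(\phi(0))+4\int f'(x)U(\phi(x))\dd x .
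\]
The theorem follows from a deterministic statement.

\begin{proposition}\label{prop:det}
There are $h\in\mathcal H$ and a smooth $U\ge0$, bounded with all its derivatives and vanishing near $0$, such that every continuous solution of
\begin{equation}\label{eq:det}
\phi=\G*\big(h-f\,\partial U(\phi)\big)
\end{equation}
satisfies $J_U(\phi)>\frac12\|h\|^2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
Let $\mathcal N_\epsilon$ be the set of continuous fields $z$ with $|z|<\epsilon$ on $B(0,1/\epsilon)$. We claim that there is $\epsilon\in(0,1)$ such that, for all $z\in\mathcal N_\epsilon$, every continuous solution of
\[
\phi=z+\G*\big(h-f\,\partial U(\phi)\big)
\]
has $J_U(\phi)\ge\frac12\|h\|^2+\epsilon$. Otherwise, letting $\epsilon\to0$ and using compactness and dominated convergence, we would obtain a solution of~\eqref{eq:det} with $J_U(\phi)\le\frac12\|h\|^2$. All these solutions satisfy $|\phi(0)|\le M$ for a fixed $M$.

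For small $\sigma>0$ put
\[
V(y):=\sigma^{-2}U(\sigma y),\qquad H(y):=1_{\{|\sigma y|\le M\}}\,e^{4\pi W(y)} .
\]
Let $\phi$ be any weak solution of~\eqref{eq:cut}, and $X:=\G*\xi$. Since $\phi$ is tempered, $\sigma\phi=\sigma X-\G*(f\,\partial U(\sigma\phi))$. On the event $\{\sigma X-\G*h\in\mathcal N_\epsilon\}$ we therefore have
\[
H(\phi(0))\Upsilon_f(\phi)=e^{J_U(\sigma\phi)/\sigma^2}\ge e^{(\|h\|^2/2+\epsilon)/\sigma^2}.
\]
By the Cameron--Martin formula and the symmetry of $\mathcal N_\epsilon$, this event has probability at least $e^{-\|h\|^2/(2\sigma^2)}\PP(\sigma X\in\mathcal N_\epsilon)$. Hence, for small $\sigma$,
\[
\E[H(\phi(0))\Upsilon_f(\phi)]\ge\tfrac12e^{\epsilon/\sigma^2}.
\]
On the other hand $\Upsilon_f\le1$, because $f'\le0\le V$. For small $\sigma$ the function $V$ vanishes on the unit ball, so
\[
\int H\dd\kappa_W=\frac{\pi M^2\sigma^{-2}}{\int e^{-4\pi W}}\le C\sigma^{-2}.
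\]
It remains to take $\sigma$ small enough.
\end{proof}

The potential $U$ will be periodic in $y_2$, and will be switched on by the first component only in a small disc around the origin. Across that disc we force the second component to have a slope at which the periodic force averages to zero. The cost of this slope does not depend on the amplitude of the potential, while $J_U$ grows with the amplitude.

\subsection{A scalar problem}

Fix a smooth, radial, non-increasing $a:\R^2\to[0,1]$ which equals one near $0$ and is supported in $B(0,1)$. Its Fourier transform is real and radial, and $\hat a(0)>0$. Also $\int|p|^2\hat a(p)\dd p=0$, because $\Delta a(0)=0$. So $\hat a$ vanishes somewhere, and we fix $k>0$ with
\begin{equation}\label{eq:zero}
\int a(x)e^{ikx_1}\dd x=0 .
\end{equation}
Put $\delta:=\int|a'(x)|(1-\cos kx_1)\dd x>0$.

Let $\Omega$ be as in Section~\ref{sec:convex}. For $0<\ell<1/e$ put $L:=\log(1/\ell)$ and
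\[
z(x):=\frac{kx_1}{\ell}\,\Omega\Big(\frac{\log(1/|x|)}{L}\Big),\qquad h_2:=(1-\Delta)z .
\]
Then $z\in C_c^\infty$, $z=kx_1/\ell$ on $B(0,\ell)$, and $z=0$ outside $B(0,1)$. For $\ell\le|x|\le1$ we have $|z|\le C/(\ell L)$ and $|\Delta z|\le C/(\ell L|x|)$. Consequently
\begin{equation}\label{eq:cost}
\|h_2\|^2\le\frac{C_0}{\ell^2L},
\end{equation}
where $C_0$ depends only on $k$ and $\Omega$. Fix $\lambda$ with $4\lambda\delta>C_0$, and put
\[
\alpha:=\frac{\lambda}{\ell^2L},\qquad a_\ell:=a(\cdot/\ell),\qquad b:=fa_\ell .
\]
Note that $b'\le0$ and $\int|b'|=\pi$.

\begin{lemma}\label{lem:scalar}
If $\ell$ is small enough, every continuous solution of $\psi=z+\alpha\,\G*(b\sin\psi)$ satisfies
\[
J_0(\psi):=4\alpha\int|b'(x)|\big(\cos\psi(0)-\cos\psi(x)\big)\dd x>\tfrac12\|h_2\|^2 .
\]
\end{lemma}

\begin{proof}
For $|x|\le1$ put $u(x):=\psi(\ell x)-kx_1$. The equation gives
\[
u(x)=\frac\lambda L\int\G(\ell(x-x'))\,f(\ell x')\,a(x')\sin\big(kx_1'+u(x')\big)\dd x' .
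\]
Here $\G(\ell(x-x'))=\frac L{2\pi}+O\big(1+|\log|x-x'||\big)$, and $f(\ell x')\to1$ uniformly as $\ell\to0$. Therefore
\[
u(x)=c+o(1),\qquad c:=\frac\lambda{2\pi}\int a(x')\sin\big(kx_1'+u(x')\big)\dd x' ,
\]
where $o(1)$ is uniform in $|x|\le1$ and in the solution. Inserting $u=c+o(1)$ in the definition of $c$ and using~\eqref{eq:zero}, we get $c=o(1)$. So $\psi(\ell x)=kx_1+o(1)$ on the unit disc.

Now $|b'(x)|=f(x)\ell^{-2}|a'(x/\ell)|+|f'(x)|a_\ell(x)$, and the integral of the second term tends to zero. Hence $\ell^2L\,J_0(\psi)=4\lambda\delta+o(1)$. We conclude by~\eqref{eq:cost} and the choice of $\lambda$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:det}}

Fix $\ell$ as in Lemma~\ref{lem:scalar}, and let $\theta:=4\pi\,\G*\G$. The Fourier transform gives
\[
\|\G\|^2=\frac1{4\pi},\qquad\theta(0)=1,\qquad\nabla\theta=-2\pi x\,\G .
\]
So $\theta$, as a function of $|x|$, is a smooth decreasing diffeomorphism of $(0,\infty)$ onto $(0,1)$. Define $\chi:\R\to[0,1]$ by $\chi(\theta(x)):=a_\ell(x)$, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. This function is constant near $0$ and near $1$, so it is smooth. Differentiating its definition,
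\begin{equation}\label{eq:chi}
\pi\,\G\,\chi'(\theta)=-a_\ell' .
\end{equation}

For $\tau>0$ put
\[
U(y):=\tau^2\alpha\,\chi(y_1)\big(1+\cos(y_2/\tau)\big),\qquad h:=(4\pi\G,\ \tau h_2).
\]
Then $\frac12\|h\|^2=2\pi+\frac{\tau^2}2\|h_2\|^2$. We show that this pair works for all small $\tau$. Writing $\phi=(\phi_1,\tau\psi)$, equation~\eqref{eq:det} becomes
\begin{align*}
\phi_1&=\theta-\tau^2\alpha\,\G*\big(f\chi'(\phi_1)(1+\cos\psi)\big),\\
\psi&=z+\alpha\,\G*\big(f\chi(\phi_1)\sin\psi\big).
\end{align*}

Suppose that along a sequence $\tau\to0$ there are solutions with $J_U(\phi)\le\frac12\|h\|^2$. We have $\phi_1=\theta+O(\tau^2)$ uniformly. Along a subsequence, $\psi$ converges locally uniformly to a solution $\psi_0$ of the equation of Lemma~\ref{lem:scalar}. Dominated convergence and~\eqref{eq:chi} give
\begin{align*}
\tau^{-2}\big(2\pi\phi_1(0)^2-2\pi\big)&\to-4\pi\alpha\int\G f\chi'(\theta)(1+\cos\psi_0)=4\alpha\int fa_\ell'\,(1+\cos\psi_0),\\
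\tau^{-2}\,4\pi U(\phi(0))&\to4\pi\alpha\big(1+\cos\psi_0(0)\big),\\
\tau^{-2}\,4\int f'U(\phi)&\to4\alpha\int f'a_\ell\,(1+\cos\psi_0).
\end{align*}
Since $b'=fa_\ell'+f'a_\ell\le0$ and $\int|b'|=\pi$, these three limits add up to $J_0(\psi_0)$. The remaining term of $J_U$, namely $2\pi\tau^2\psi(0)^2$, is non-negative. Hence
\[
J_0(\psi_0)\le\liminf_{\tau\to0}\tau^{-2}\big(J_U(\phi)-2\pi\big)\le\tfrac12\|h_2\|^2 ,
\]
which contradicts Lemma~\ref{lem:scalar}. \qed

\begin{remark}\label{rem:gap}
In \cite[Proposition~20]{ADG} the weak solution is obtained by extending a linear functional as a positive functional. It is defined on the sum of two spaces, one made of functions $g(\xi)$ of the noise and the other of the functions $H(\phi(0))\Upsilon_f(\phi)$. Positivity is verified on each of the two spaces, but the extension needs positivity on their sum. This would require $\E g(\xi)$ to be at most the right hand side of~\eqref{eq:dr} whenever $g(\xi)\le H(\phi(0))\Upsilon_f(\phi)$ for all solutions $\phi$. The proof of Theorem~\ref{th:counter} violates exactly this inequality, with $g$ a multiple of the indicator of $\{\sigma X-\G*h\in\mathcal N_\epsilon\}$.

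Our example does not contradict \cite[Theorem~17]{ADG}, where each solution is counted with the sign of a Fredholm determinant. The statements of~\cite{ADG2} on non-convex potentials build on \cite[Theorem~1]{ADG}; we have not examined which of them remain valid.
\end{remark}

\appendix
\section{Translations on Wiener space}\label{app}

We use the following facts from \cite[Section~1.2]{Nu}.

\begin{description}
\item[(A1)] For $A\in\mathbb D^{1,2}$ and $h\in\mathcal H$ we have $\E[A\langle\xi,h\rangle]=\E\langle DA,h\rangle$. The chain rule holds for $C^1$ functions with bounded derivatives.
\item[(A2)] If $A_k\to A$ in $L^2(\PP)$ and $\sup_k\E\|DA_k\|^2<\infty$, then $A\in\mathbb D^{1,2}$.
\item[(A3)] Let $A=\sum_kI_k(a_k)$ and $B=\sum_kI_k(b_k)$ be chaos expansions with symmetric kernels. Then $\E[AB]=\sum_kk!\langle a_k,b_k\rangle$. If $A\in\mathbb D^{1,2}$, then $D_xA=\sum_kkI_{k-1}(a_k(x,\cdot))$ and $\E\|DA\|^2=\sum_kk\,k!\,\|a_k\|^2$.
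\end{description}

Fix $j\in\{1,2\}$ and let $T_tg:=g(\cdot+te_j)$.

\begin{lemma}\label{lem:transl}
Let $A,B\in\mathbb D^{1,2}$ with $DB\in L^2(\PP;H^1)$, and put $B_t(\xi):=B(T_{-t}\xi)$. Then
\[
\frac{\mathrm d}{\mathrm dt}\E[AB_t]\Big|_{t=0}=\E\langle DA,\nabla_jDB\rangle .
\]
\end{lemma}

\begin{proof}
By (A3), each $b_k$ has a square integrable derivative $\nabla_j^{(1)}b_k$ in its first variable, and
\[
\sum_kk\,k!\,\|\nabla_j^{(1)}b_k\|^2=\E\|\nabla_jDB\|^2<\infty .
\]
By symmetry $b_k$ is differentiable in the same sense in every variable. We have $\E[AB_t]=\sum_kk!\langle a_k,T_t^{\otimes k}b_k\rangle$. Again by symmetry, the $k$-th term has derivative $k\,k!\langle a_k,T_t^{\otimes k}\nabla_j^{(1)}b_k\rangle$. This is bounded by $k\,k!\,\|a_k\|\,\|\nabla_j^{(1)}b_k\|$, which is summable by the Cauchy--Schwarz inequality. So we may differentiate term by term. At $t=0$ the resulting sum is $\E\langle DA,\nabla_jDB\rangle$, by (A3).
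\end{proof}

\end{document}
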